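\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}

\title{A short proof of the Macdonald formula\\ for rank 2 Bradlow-Higgs triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
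\maketitle

\begin{abstract}
A theorem of Grandi compares the intersection cohomology of the moduli spaces of
rank 2 Bradlow-Higgs triples, for odd degree and small stability parameter, with the
perverse filtration on the cohomology of the moduli space of stable Higgs bundles.
It asserts an equality in low and in high degree, and an inequality in between.

We give a short proof. In low degree we count the irreducible components of two
fibers. The high degree case follows by Serre duality. The inequality is reduced to
the fact that a non-zero polynomial of degree $b$ has at most $b$ roots. The argument
also avoids an assumption in the original proof that is now known to be false.

\medskip\noindent
\textbf{Keywords:} Bradlow-Higgs triples, Macdonald formula, perverse filtration,
Hilbert scheme.
\end{abstract}

\section*{Introduction}

\subsection*{Description of the problem}

Let $C$ be a smooth complex projective curve of genus $g\ge2$, with canonical bundle
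$K$. A Bradlow-Higgs triple $(E,\phi,s)$ is a Higgs bundle on $C$ together with a
non-zero section $s$ of $E$. Fix rank 2, an odd degree $d$ and a stability parameter
$0<\varepsilon<1$. The moduli space $\cM_\varepsilon^{2,d}$ of stable triples then maps
to the moduli space $\cM^{2,d}$ of stable Higgs bundles, and both map to the Hitchin
base $\cA$.

Over a smooth spectral curve, the first of these maps is the Abel-Jacobi map from a
symmetric power to the Jacobian. Macdonald's formula computes the cohomology of its
source from that of its target. The main formula of Grandi's thesis
\cite[Theorem 5.10]{Gr} says how much of this survives over all of $\cA$, where the
curves may be reducible or non-reduced. This is the theorem we reprove.

\subsection*{Content of the paper and main result}

Put $n=d+2g-2$ and $X_n=\cM_\varepsilon^{2,d}$. Denote the Hitchin maps by
$\chi_n:X_n\to\cA$ and $h:\cM^{2,1}\to\cA$, and the perverse cohomology sheaves of
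$Rh_*\Q$ by $\cP_0,\dots,\cP_{8g-6}$. Let $R^1$ be the local system of first cohomology
groups of the smooth spectral curves. We write $P(\,\cdot\,,t)$ for the Poincar\'e
polynomial of a space or of the hypercohomology of a complex, and
$PH(\cM^{2,1},q,t)=\sum_iq^iP(\cP_i[-i],t)$. The operator $\mathrm{odd}_q$ keeps the odd
powers of $q$. Tate twists are omitted.

\begin{theorem*}
Consider the series
\begin{gather*}
F^{sh}(q)=\sum_{n\ \mathrm{odd}}q^n\,R\chi_{n*}IC_{X_n},\qquad
G^{sh}(q)=\mathrm{odd}_q\,\frac{\bigoplus_iq^i\,\cP_i[-i]}{(1-q\Q)(1-q\Q[-2])},\\
G(q,t)=\mathrm{odd}_q\,\frac{PH(\cM^{2,1},q,t)}{(1-q)(1-qt^2)}.
\end{gather*}
\begin{itemize}
\item[(i)] The coefficients of $q^n$ in $F^{sh}$ and $G^{sh}$ are isomorphic for
$n\le2g-3$. Moreover $\cP_i\cong IC(\bigwedge^iR^1)$ for $i<2g-3$.
\item[(ii)] The coefficients of $q^n$ in $P(F^{sh}(q),t)$ and $G(q,t)$ are equal for
$n\le2g-3$ and for $n\ge6g-5$.
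\item[(iii)] $P(F^{sh}(q),t)-G(q,t)$ is a polynomial with non-negative coefficients.
\end{itemize}
\end{theorem*}

In \cite{Gr} the numerator of $G^{sh}$ is written with $\cP_i$ in some places and with
$IC(\bigwedge^iR^1)$ in others. Part (i) proves both versions for $n<2g-3$. For
$n=2g-3$ only the version above is true, as we explain in section \ref{remarks}.

Section \ref{background} states the published results that we use. No result of
\cite{Gr} is among them. Section \ref{triples} describes $X_n$ as a zero locus and
settles its dimension and smoothness by a trace computation. Section \ref{formula}
proves the theorem.

The proof needs no Cattani-Kaplan-Schmid complex and no computation of the stalks of
$IC(\bigwedge^iR^1)$. It also needs no case analysis of unstable bundles, no vanishing
bound for $H^1(E)$, and no description of the summands of $Rh_*\Q$ supported on
non-integral curves. The P = W theorem, which is also an input in \cite{Gr}, is used
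only for (iii).

\section{General facts and background results}\label{background}

\subsection{Higgs bundles and spectral curves}

For the following facts see \cite{Ni}, \cite[\S1.2]{dCHM12} and \cite[\S2]{dCHM21}. Set
\[
p=4g-3,\qquad e=d+2-2g=n+1-p.
\]
The base $\cA=H^0(K)\oplus H^0(K^2)$ has dimension $p$. It parametrizes the spectral
curves in $T^*C$, which have arithmetic genus $p$. Higgs bundles of rank 2 and degree
$d$ correspond to pure rank one sheaves of Euler characteristic $e$ on these curves.

For odd $d$, the space $\cM=\cM^{2,d}$ is smooth of dimension $2p$, and $\cM\times C$
carries a universal bundle $\EE$. The map $h:\cM\to\cA$ is projective with fibers of
dimension $p$. Tensoring with a line bundle identifies it with the map for $d=1$. Fix
$x\in C$ and write $\EE_x=\EE|_{\cM\times\{x\}}$. The determinant line bundle
\begin{equation}\label{det}
(\det R\Gamma(C,\EE))^{-2}\otimes(\det\EE_x)^{e}
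\end{equation}
is ample, since a positive multiple of its class is the GIT polarization in Simpson's
construction of $\cM$ \cite[I, \S1 and II, \S6]{Si}.

The locus $Z\subset\cA$ of non-integral curves consists of the products
$(y-\psi_1)(y-\psi_2)$ with $\psi_1,\psi_2\in H^0(K)$. It is closed and irreducible of
dimension $2g$, so
\[
\codim Z=2g-3.
\]

\subsection{The perverse filtration and P = W}

We shift the perverse $t$-structure so that local systems on $\cA$ are perverse. Thus
$IC(Y,\cL)$ equals $\cL[-\codim Y]$ on a dense open subset of $Y\subset\cA$, and $\cH^m$
of a perverse sheaf has support of codimension at least $m$. The complex $IC_{X_n}$ is
normalized to be $\Q$ on the smooth locus.

Let $f:X\to\cA$ be projective, with $X$ smooth of pure dimension $p+n$. The
decomposition and relative hard Lefschetz theorems \cite{BBD} say that $Rf_*\Q$ is
\emph{semisimple}, that is, a sum of shifted simple perverse sheaves, and
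\emph{symmetric about $n$}, that is, ${}^p\cH^{n-k}\cong{}^p\cH^{n+k}$ for all $k$. In
particular
\[
Rh_*\Q\cong\bigoplus_{i=0}^{2p}\cP_i[-i],\qquad\cP_i\cong\cP_{2p-i}.
\]
The perverse filtration $P_\bullet$ on $H^*(\cM)$ has graded pieces
$\Gr_i=H^*(\cA,\cP_i[-i])$. An ample class $\theta$ induces isomorphisms
$\theta^k:\Gr_{p-k}\to\Gr_{p+k}$.

By \cite[Theorem 1.1.1]{dCHM12}, $P_i$ is the step $W_{2i}$ of the weight filtration of
the character variety. The weights of the universal classes are computed in
\cite[\S4.1]{HRV08}. Together these results give the following.

\begin{theorem}\label{PW}
We have $P_i\cdot P_j\subset P_{i+j}$ and $H^k(\cM)\subset P_k$. Moreover
$c_2(\End\EE)\in P_2\otimes H^*(C)$.
\end{theorem}

\subsection{Hilbert schemes of points}

By \cite[Proposition B.8]{PT}, the relative Hilbert scheme of $n$ points of the spectral
curves is the moduli space of pairs $(\cF,s)$, where $\cF$ is a pure rank one sheaf on a
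spectral curve $\Gamma$ and $s:\cO_\Gamma\to\cF$ is injective with cokernel of length $n$.

The subschemes of length $k$ supported at a given point of a smooth surface form a
variety of dimension $k-1$ \cite{Br}. Stratifying by the support, we see that the
Hilbert scheme $\Gamma^{[n]}$ has dimension at most $n$. For the same reason, the
subschemes meeting a given finite subset of $\Gamma$ form a locus of dimension less
than $n$.

Over the integral curves we use two known results. The first statement below is Ng\^o's
support theorem, see \cite[Theorem 1.1.2]{dCHM12}. The second is
\cite[Theorem 1 and formula (1)]{MS}, see also \cite{MY}.

\begin{theorem}\label{integral}
Over $\cA\setminus Z$ we have $\cP_i\cong IC(\bigwedge^iR^1)$. If the relative Hilbert
scheme of $n$ points over $\cA\setminus Z$ is smooth, the direct image of its constant
sheaf is $\bigoplus_{i+j\le n}IC(\bigwedge^iR^1)[-i-2j]$, where $i,j\ge0$.
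\end{theorem}

\section{Bradlow-Higgs triples of odd degree}\label{triples}

\subsection{Definition and description as a zero locus}

\begin{defn}
A rank 2 triple $(E,\phi,s)$ of degree $d$ is \emph{$\varepsilon$-stable} if every
$\phi$-invariant line subbundle $L$ has $\deg L<(d+\varepsilon)/2$, and has
$\deg L<(d-\varepsilon)/2$ when $s\in H^0(L)$.
\end{defn}

For $d$ odd and $0<\varepsilon<1$, both inequalities mean $\deg L<d/2$. Hence $X_n$
parametrizes stable Higgs bundles with a line in $H^0(E)$.

Represent $R\Gamma(C,\EE)$ by a map of vector bundles $V_0\to V_1$ on $\cM$, so that
$\operatorname{rk}V_0-\operatorname{rk}V_1=e$. Then $X_n$ is the zero scheme of the
induced section of $V_1(1)$ on the bundle of lines $\PP(V_0)$. Each of its components
therefore has dimension at least $2p+e-1=p+n$. We denote the projection by
$\pi:X_n\to\cM$. The map $\chi_n=h\circ\pi$ is projective.

\subsection{Deformation theory}

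Equation \eqref{adhm} below is the obstruction equation of \cite[Proposition 2.17]{Gr}.
We analyze it by taking traces, a standard device for commutators of rank one (compare
\cite[Chapter 2]{Na}).

\begin{lemma}\label{smooth}
$X_n$ is generically reduced of pure dimension $p+n$. It is smooth if $d<0$ or $d>4g-4$.
\end{lemma}

\begin{proof}
Suppose that the section of $V_1(1)$ is not transverse to zero at $(E,\phi,s)$. The
cokernel of its derivative is the cokernel of
\[
T_{(E,\phi)}\cM\longrightarrow H^1(\End E)\xrightarrow{\ \cdot s\ }H^1(E).
\]
The image of the first arrow is the kernel of
$[\,\cdot\,,\phi]:H^1(\End E)\to H^1(\End E\otimes K)$. By Serre duality there are
therefore a non-zero $\beta:E\to K$ and an $\alpha\in H^0(\End E)$ with
\begin{equation}\label{adhm}
s\otimes\beta=[\alpha,\phi].
\end{equation}
Multiply by $1$, by $\phi$ and by $\alpha$, and take traces. This gives
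$\beta(s)=\beta(\phi s)=\beta(\alpha s)=0$. So the line subbundle $L$ generated by $s$
equals $\ker\beta$, and it is preserved by $\phi$ and $\alpha$. Stability and the
existence of $s$ and $\beta$ force
\[
0\le\deg L<d/2<\deg E/L\le2g-2.
\]
In particular $0<d<4g-4$, which proves the second assertion.

The endomorphism $\alpha$ acts on $L$ and $E/L$ by constants. If they were equal,
$\alpha$ would be a scalar, because $\operatorname{Hom}(E/L,L)=0$. This contradicts
\eqref{adhm}. Hence $E=L\oplus N$ splits into eigenbundles of $\alpha$, and by
\eqref{adhm} the entry $N\to L\otimes K$ of $\phi$ is a non-zero multiple of
$s\otimes\beta$. Up to isomorphism, the triple is then determined by the divisors of $s$
and $\beta|_N$ and by the two diagonal entries of $\phi$. These depend on
\[
\deg L+(2g-2-\deg N)+2g\le p<p+n
\]
parameters. So the section is transverse at the generic point of every component of $X_n$.
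\end{proof}

\subsection{Negative degree}

The next observation is also in \cite[Chapter 2]{Gr}. We include the proof.

\begin{lemma}\label{hilb}
For $n\le2g-3$, the map $\chi_n$ is the relative Hilbert scheme of $n$ points of the
spectral curves. In particular $X_n$ is empty for $n<0$.
\end{lemma}

\begin{proof}
Here $d<0$. Let $L$ be the line subbundle generated by $s$. If $(E,\phi)$ is stable, then
$L$ is not $\phi$-invariant, since $\deg L\ge0>d/2$. Conversely, suppose that $L$ is not
invariant. For an invariant line subbundle $N$, the image of $s$ in $E/N$ is non-zero.
Thus $\deg N\le d<d/2$, and $(E,\phi)$ is stable.

So stability means that $s$ and $\phi s$ generically span $E$. Equivalently, the
corresponding map $\cO_\Gamma\to\cF$ on the spectral curve is injective with finite
cokernel. This cokernel has length $e-(1-p)=n$, and we conclude by
\cite[Proposition B.8]{PT}.
\end{proof}

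\section{Hilbert schemes and the Hitchin fibration}\label{formula}

\subsection{Earlier formulas}

Macdonald's formula was extended to integral locally planar curves in \cite{MS,MY}, and
to suitable families of reduced curves in \cite{MSV}. The spectral family is covered by
neither result. In \cite{Gr} the low degree case is treated by comparing weight
polynomials at a nodal curve, following \cite{MSV}. More recently, Zhao \cite{Z1,Z2} has
studied formulas of this type with vanishing cycle coefficients on del Pezzo surfaces,
including non-reduced curves. In \cite{Z1} he also determines the first summand
supported on reducible plane curves. Those papers do not treat $T^*C$, and we know of no
later proof of Grandi's theorem.

Several of our ideas are borrowed. Lemma \ref{GM} is the Goresky-MacPherson inequality
\cite[\S7.3]{Ngo}, which is used in \cite{MS} and \cite{Gr} as well. Detecting summands
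in the top direct image is an idea of Ng\^o. The Serre duality relation \eqref{serre}
appears in \cite[Proposition 5.4]{Gr}, and has antecedents in \cite{PT,MS}. Section
\ref{bound} is modelled on the classical computation of the Chern classes of Picard
bundles \cite[Chapter VII]{ACGH}. What we add is the matching of components in
Proposition \ref{low}, the uniform treatment of all $n\ge6g-5$, and Proposition
\ref{indep}.

\begin{defn}
For odd $n$ let $F_n=R\chi_{n*}IC_{X_n}$. For every integer $n$ let
\[
G_n=\bigoplus_{i,j\ge0,\ i+j\le n}\cP_i[-i-2j].
\]
\end{defn}

For odd $n$ these are the coefficients of $q^n$ in $F^{sh}$ and $G^{sh}$, and $P(G_n,t)$
is the coefficient of $q^n$ in $G$.

\subsection{Low degree}

\begin{lemma}\label{GM}
Let $S$ be a semisimple complex on $\cA$, symmetric about $n$, with $\cH^m(S)=0$ for
$m>2n$. If $IC(Y,\cL)[-k]$ is a non-zero summand of $S$ with $\codim Y\ge n$, then
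$\codim Y=k=n$.
\end{lemma}

\begin{proof}
By symmetry $IC(Y,\cL)[-k']$ is also a summand, where $k'=\max(k,2n-k)\ge n$. It has
non-zero cohomology in degree $k'+\codim Y$, so $k'+\codim Y\le2n$.
\end{proof}

\begin{prop}\label{low}
We have $F_n\cong G_n$ for odd $n\le2g-3$, and $\cP_i\cong IC(\bigwedge^iR^1)$ for
$i<2g-3$.
\end{prop}

\begin{proof}
Both complexes vanish for $n<0$, so let $n\ge0$. By Lemmas \ref{smooth} and \ref{hilb},
$X_n$ is smooth of dimension $p+n$ and the fibers of $\chi_n$ have dimension at most $n$.
Hence Lemma \ref{GM} applies to $F_n$.

It also applies to $G_n$, for $n$ of either parity. The symmetry is $j\mapsto n-i-j$.
Since $\cP_i[-(2p-i)]$ is a summand of $Rh_*\Q$ and $h$ has fibers of dimension $p$, we
have $\cH^m(\cP_i)=0$ for $m>i$. Therefore $\cH^m(G_n)=0$ for $m>2n$, and
\begin{equation}\label{top}
\cH^{2n}(G_n)\cong\bigoplus_{i\le n}\cH^i(\cP_i),\qquad
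R^{2p}h_*\Q\cong\bigoplus_{i\le 2p}\cH^i(\cP_i).
\end{equation}

Put $T=\bigoplus_{i+j\le n}IC(\bigwedge^iR^1)[-i-2j]$. By Theorem \ref{integral} and
semisimplicity, each of $F_n$ and $G_n$ is the sum of $T$ and a complex supported on $Z$.
If $n<2g-3=\codim Z$, Lemma \ref{GM} shows that these extra complexes vanish. This proves
the first assertion for such $n$. Applied to $G_{2g-4}$, it proves the second.

Now let $n=2g-3$, so that $d=-1$. Lemma \ref{GM} gives
\[
F_n\cong T\oplus IC(Z,\cL)[-n],\qquad G_n\cong T\oplus IC(Z,\cL')[-n]
\]
for local systems $\cL,\cL'$ on a sufficiently small dense open subset $Z^\circ\subset Z$.
On $Z^\circ$ the sheaves $\cH^{2n}$ of the two complexes are $\cH^{2n}(T)\oplus\cL$ and
$\cH^{2n}(T)\oplus\cL'$. Direct summands of local systems can be cancelled, by the
Krull-Schmidt theorem. So it suffices to show that these two sheaves are isomorphic. By
perversity, $\cH^i(\cP_i)$ vanishes on $Z^\circ$ for $i>n$. In view of \eqref{top}, what we
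have to prove is
\[
R^{2n}\chi_{n*}\Q\cong R^{2p}h_*\Q\quad\text{on }Z^\circ.
\]
These are the permutation local systems on the components of dimension $n$, respectively
$p$, of the fibers. Let us list those components. A point of $Z^\circ$ is a curve
$\Gamma=C_1\cup C_2$, made of two copies of $C$ meeting in $2g-2$ nodes.

In $\Gamma^{[n]}$, the subschemes meeting a node form a locus of dimension less than $n$.
The others are divisors with $n_1$ points on $C_1$ and $n_2$ points on $C_2$. So there is
one component of dimension $n$ for each pair
\begin{equation}\label{pairs}
(n_1,n_2)\quad\text{with}\quad n_1+n_2=n,\quad n_1,n_2\ge0.
\end{equation}

In the fiber of $h:\cM^{2,-1}\to\cA$, a sheaf that is not locally free is the direct image
of a line bundle on a partial normalization of $\Gamma$. Such sheaves form a locus of
dimension less than $p$. The line bundles $\cF$ of a given bidegree $(n_1,n_2)$, with
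$n_1+n_2=n$, form an irreducible variety of dimension $p$. The rank one Higgs quotients of
the corresponding Higgs bundle are $\cF|_{C_1}$ and $\cF|_{C_2}$. So $\cF$ is stable
exactly when $n_1,n_2>d/2=-1/2$, and the components are again indexed by \eqref{pairs}.

In both cases the monodromy acts through the exchange of $C_1$ and $C_2$. The two local
systems are therefore isomorphic.
\end{proof}

\subsection{High degree}

\begin{prop}\label{high}
We have $P(F_n,t)=P(G_n,t)$ for odd $n\ge6g-5$.
\end{prop}

\begin{proof}
Put $n'=2p-2-n=n-2e$, so that $n'\le2g-3$. For $k\in\mathbb Z$ write
$[k]_t=(1-t^{2k})/(1-t^2)$. By Proposition \ref{low}, it is enough to show that both
$P(F_n,t)-t^{2e}P(F_{n'},t)$ and $P(G_n,t)-t^{2e}P(G_{n'},t)$ equal $[e]_t\,P(\cM,t)$.

The map $(E,\phi)\mapsto(E^*\otimes K,\phi^t)$ identifies $\cM^{2,d}$ with
$\cM^{2,4g-4-d}$. Over the stratum where $h^1(E)=k$, the spaces $X_n$ and $X_{n'}$ are
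projectivized vector bundles with fibers $\PP^{e+k-1}$ and $\PP^{k-1}$. In the
Grothendieck ring of varieties we get
\begin{equation}\label{serre}
[X_n]=[\PP^{e-1}\times\cM]+[\mathbb A^e\times X_{n'}].
\end{equation}
The varieties $X_n$, $X_{n'}$ and $\cM$ are smooth, the first two by Lemma \ref{smooth}.
Their Hitchin maps are proper and equivariant for the scaling of $\phi$, which contracts
$\cA$ to a point. Their cohomology is therefore pure \cite[Corollary 1.3.2]{HRV15}. The
weight polynomial of a smooth variety $X$ with pure cohomology is
$t^{2\dim X}P(X,1/t)$. The three terms of \eqref{serre} have dimensions $p+n$, $p+n$ and
$p+n-e$. Hence
\[
P(X_n,t)=[e]_t\,P(\cM,t)+t^{2e}P(X_{n'},t).
\]

On the other side let $w_i=P(\cP_i[-i],t)$. Then $w_{2p-i}=t^{2(p-i)}w_i$ and
$P(G_n,t)=\sum_{i\le n}w_i[n+1-i]_t$. Replace $i$ by $2p-i$ in the same formula for $n'$,
and use $t^{2k}[-k]_t=-[k]_t$. This gives
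$t^{2e}P(G_{n'},t)=-\sum_{i>n}w_i[n+1-i]_t$. Therefore
\[
P(G_n,t)-t^{2e}P(G_{n'},t)=\sum_iw_i[n+1-i]_t
=\frac{\sum_iw_i-t^{2e}\sum_iw_{2p-i}}{1-t^2}=[e]_t\,P(\cM,t).\qedhere
\]
\end{proof}

\subsection{A lower bound in every degree}\label{bound}

Let $n$ be any odd positive integer. When taking characteristic classes, we twist $\EE$,
$V_0$ and $V_1$ formally by $\eta=-\frac12c_1(\EE_x)$, that is, we add $\eta$ to their
Chern roots. Accordingly we put $\xi=c_1(\cO(1))-\eta$ on $\PP(V_0)$. With this
convention let
\[
c_l=c_l(V_1-V_0)\in H^{2l}(\cM),\qquad\theta=c_1,
\]
and let $c_l=0$ for $l<0$. The class $2\theta$ is that of \eqref{det}, so $\theta$ is ample.

By Lemma \ref{smooth}, the fundamental class of $X_n$ in $\PP(V_0)$ is
$\sum_ic_i(V_1)\xi^{\operatorname{rk}V_1-i}$. The direct image of
$\xi^{\operatorname{rk}V_0-1+l}$ in $\cM$ is the degree $l$ part of $c(V_0)^{-1}$.
Identifying the Borel-Moore homology of $\cM$ with its cohomology, we obtain
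\begin{equation}\label{push}
\pi_*(\xi^j\cap[X_n])=c_{j+1-e}\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{chern}
For $l\ge0$ we have $c_l\in P_{2l}$ and $c_l\equiv\theta^l/l!$ modulo $P_{2l-1}$.
\end{lemma}

\begin{proof}
We use Theorem \ref{PW} throughout. After the twist, $c_1(\EE)$ has no component in
$H^2(\cM)\otimes H^0(C)$, so it lies in $P_1\otimes H^*(C)$. In rank 2, $\ch_k(\EE)$ is a
weighted homogeneous polynomial of degree $k$ in $c_1(\EE)$ and $c_2(\End\EE)$. Hence it
lies in $P_k\otimes H^*(C)$. By Grothendieck-Riemann-Roch, $\ch_k(V_1-V_0)\in P_{k+1}$,
which is contained in $P_{2k-1}$ for $k\ge2$. Since $\theta\in P_2$, the claim follows from
\[
\sum_lc_l=\exp\Big(\theta+\sum_{k\ge2}(-1)^{k-1}(k-1)!\,\ch_k(V_1-V_0)\Big).\qedhere
\]
\end{proof}

Choose homogeneous classes $a_\lambda\in P_{i_\lambda}$ lifting a basis of the
$\theta$-primitive part of $\bigoplus_i\Gr_i$. By relative hard Lefschetz, the classes
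\[
\theta^ba_\lambda\in\Gr_{i_\lambda+2b},\qquad0\le b\le p-i_\lambda,
\]
form a basis of $\bigoplus_i\Gr_i$, and $\theta^ba_\lambda$ vanishes in
$\Gr_{i_\lambda+2b}$ for $b>p-i_\lambda$.

\begin{prop}\label{indep}
The classes $\xi^j\pi^*(\theta^ba_\lambda)\cap[X_n]$ with
\begin{equation}\label{range}
j\ge0,\qquad0\le b\le p-i_\lambda,\qquad i_\lambda+2b+j\le n
\end{equation}
are linearly independent in the Borel-Moore homology of $X_n$.
\end{prop}

\begin{proof}
Suppose there is a non-trivial relation, with coefficients $u_{\lambda,b,j}$. Choose a
non-zero coefficient for which $w=i_\lambda+2b+2j$ is largest. Fix its index $\lambda$,
write $i=i_\lambda$, and put $m=(w-i)/2$. Let $u_b=u_{\lambda,b,m-b}$, taken to be zero
outside \eqref{range}. The $u_b$ are not all zero, so
\[
f(z)=\sum_bu_b\,z(z-1)\cdots(z-b+1)
\]
is a non-zero polynomial. By \eqref{range} its degree is at most $D=\min(p-i,\,n-i-m)$.

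Multiply the relation by $\xi^k$, for $k\ge0$, and apply $\pi_*$. By \eqref{push},
\[
\sum_{\mu,b,j}u_{\mu,b,j}\,\theta^ba_\mu\,c_{j+k+1-e}=0.
\]
By Lemma \ref{chern} and the choice of $w$, all terms lie in $P_{w+2(k+1-e)}$. We take the
image of this equation in the corresponding graded piece. Only the terms with
$i_\mu+2b+2j=w$ contribute, and in them $c_l$ may be replaced by $\theta^l/l!$. Here
$1/l!=0$ for $l<0$.

Set $z=m+k+1-e$. If $0\le z\le p-i$, then $\theta^za_\lambda$ is one of our basis vectors.
Its coefficient in the equation is
\[
\sum_b\frac{u_b}{(z-b)!}=\frac{f(z)}{z!}.
\]
Thus $f(z)=0$ for every integer $z$ with $\max(0,m+1-e)\le z\le p-i$. Since $p+e-1=n$,
there are exactly $D+1$ such integers. This contradicts $\deg f\le D$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Part (i) is Proposition \ref{low}. Part (ii) follows from Propositions \ref{low} and
\ref{high}.

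For (iii), recall that $X_n$ has pure dimension, so the cap product with $[X_n]$ factors
as $H^*(X_n)\to IH^*(X_n)\to H^{BM}_*(X_n)$ \cite[\S5.1]{GM}. By Proposition \ref{indep},
the classes $\xi^j\pi^*(\theta^ba_\lambda)$ satisfying \eqref{range} are therefore
independent in $IH^*(X_n)$. Counted by degree, they have generating function
\[
\sum_{i+j\le n}t^{2j}P(\cP_i[-i],t)=P(G_n,t).
\]
So $P(F_n,t)-P(G_n,t)$ has non-negative coefficients for every odd $n$. By (ii) it vanishes
for all but finitely many $n$.
\end{proof}

\section{Remarks on the original statement}\label{remarks}

After \cite{Gr} was written, de Cataldo, Heinloth and Migliorini \cite{dCHM21} proved that
$Z$ is a support of $\cP_i$ for $2g-3\le i\le6g-3$. They also proved that the summands
supported on $Z$ contribute to $H^*(\cM)$. We have not used these results, but they bear
on \cite{Gr} in two ways.

First, by (i), the complex $F_{2g-3}$ contains $\cP_{2g-3}[-(2g-3)]$, and so has a summand
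supported on $Z$. Hence $\cP_i$ cannot be replaced by $IC(\bigwedge^iR^1)$ in the
coefficient of $q^{2g-3}$. For $g=2$ this can be seen directly. There $X_1$ is the
universal spectral curve and $Z$ is a divisor. At a general point of $Z$, the sheaf
$\cH^2(F_1)$ has rank two, whereas $\cH^2$ of $\Q\oplus IC(R^1)[-1]\oplus\Q[-2]$ has rank
one. The series $G$ is defined through $PH$, so (ii) and (iii) are exactly the statements
of \cite{Gr}.

Second, the proof of (iii) in \cite{Gr} relies on the assertion, made in Remark 5.6 there,
that the summands of $Rh_*\Q$ with proper support have no global cohomology. By
\cite{dCHM21} that assertion is false. Proposition \ref{indep} works with the whole of
$H^*(\cM)$, and shows that the inequality holds nonetheless.

\end{document}
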